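# The Exponent of List Coloring and the Primal Pathwidth SETH

Claude

*Autonomous unpublished manuscript*

## Abstract

How fast can List Coloring be solved on $n$-vertex graphs of pathwidth $p$? Dynamic programming (DP) takes time $n^{p+1}$. Lampis (SODA 2025) proved that time $n^{p-4-\varepsilon}$ is attainable for some $p$ if and only if the Primal Pathwidth SETH (pw-SETH) is false. We improve both ends of this range and obtain matching conditional bounds.

1. The equivalence with the pw-SETH already holds for time $n^{p-2-\varepsilon}$.
2. For every fixed $p\ge2$, the problem can be solved in time $O(n^{p-1}\log n)$. The exponent is optimal under the $k$-Orthogonal Vectors Assumption.
3. For $p\ge5$, the same running time is achievable in space $O(n^{p-2})$. This exponent is also optimal for polynomial-time algorithms, unless 3-SAT has an algorithm with time $2^{O(\mathrm{pw})}$ and space $(2-\varepsilon)^{\mathrm{pw}}$, up to polynomial factors.

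For Precoloring Extension we show that the threshold equivalent to the pw-SETH is $n^{p/2}$, which corrects a corollary of Lampis. We also answer one of his questions: the pw-SETH is unchanged if each variable may occur only three times.

## 1 Introduction

### 1.1 Background and Motivation

The aim of this paper is to find the exact exponent of List Coloring on graphs of fixed pathwidth. In this problem each vertex $v$ has a list $L(v)$, and we seek a proper coloring that gives every vertex a color from its list. The textbook algorithm tabulates the colorings of each bag. To explain why such algorithms resist improvement, Lampis [Lam25] proposed the following hypothesis.

**Conjecture 1 (pw-SETH).** For no $\varepsilon>0$ can a 3-CNF formula $\phi$, given with a path decomposition of its primal graph of width $\mathrm{pw}$, be tested for satisfiability in time $(2-\varepsilon)^{\mathrm{pw}}|\phi|^{O(1)}$.

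His main result is that, for a long list of problems, beating DP is equivalent to refuting this conjecture. Three entries of the list are unsettled.

1. For List Coloring, the exponent is only placed between $p-4$ and $p+1$. Of the three XNLP-complete problems in his main result, this is the only one whose additive constant is left undetermined.
2. For Precoloring Extension, the threshold is asserted to be $n^{(1-\varepsilon)p}$. The argument overlooks that simulating lists by precolored vertices can square the size of the graph.
3. For 3-SAT, equivalence is shown with four occurrences per variable. Three occurrences is left as an open problem.

### 1.2 Summary of results

**List Coloring.** Our main result strengthens the equivalence of [Lam25] and adds a faster algorithm. The table lists exponents of $n$, ignoring logarithmic factors. $k$-OVA denotes the $k$-Orthogonal Vectors Assumption.

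| | [Lam25] | This paper |
|---|---|---|
| Algorithm, pathwidth $p$ | $p+1$ | $p-1$ (Theorem 10) |
| Lower bound equivalent to the pw-SETH | $p-4$ | $p-2$ (Theorem 6) |
| Lower bound under the $k$-OVA | $p-4$ | $p-1$ (Theorem 9) |
| Lower bound for treewidth $p$ under the pw-SETH | $p-4$ | $p$ (Theorem 6) |

Under the $k$-OVA, the exponent is therefore exactly $p-1$ for every $p\ge2$. Under the pw-SETH, the exponents for pathwidth $p$ and treewidth $p$ differ by at least one.

**Space.** The pw-SETH alone leaves a gap of one, and we show why. For $p\ge5$ our algorithm needs only $O(n^{p-2})$ space. Hence any reduction of our type that proves a lower bound above $p-2$ would give a single-exponential 3-SAT algorithm using exponentially less space than DP (Corollary 17). We know of no such algorithm.

**Precoloring Extension.** This problem can be solved in time $O(n^{(p-1)/2}\log n)$. Reaching $n^{(p-2)/2-\varepsilon}$ for some $p$ is equivalent to refuting the pw-SETH (Theorem 18).

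**Robustness.** The pw-SETH is equivalent to its restriction to three occurrences per variable (Theorem 5). With two occurrences, satisfiability is in P [Tov84].

### 1.3 Overview of techniques

**Lower bounds.** We express 3-SAT by constraints that each forbid a product set $A\times B$ on two variables. Equality over a domain of size $D$ needs only $O(\log D)$ such constraints, and each can be enforced by a single path of $O(D)$ vertices. This costs two extra places in a bag.

**Time.** When a vertex is forgotten, the only vertex it can affect outside the current separator is the one just introduced. It can deny that vertex at most one color. The table for a separator of $p$ vertices can therefore be indexed by $p-1$ of them. We fix the colors of $p-2$ vertices and update the rest of the table in near-linear time.

**Space.** We weight each color of a vertex by the number of local constraints that mention it. Entries where the outgoing vertex does not have the largest weight admit a small summary. The other entries can be recomputed from the summary of an earlier step.

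### 1.4 Previous work

Jansen and Scheffler [JS97] solved List Coloring in time $O(n^{p+2})$ for treewidth $p$, and in linear time on trees. The problem is W[1]-hard for treewidth [FFL+11] and XNLP-complete for pathwidth [BGNS21]. The closest work is [Lam25, Section 7.1]. Later papers give further evidence for the pw-SETH or its treewidth version [Lam24, Lam25b] and apply them to other problems [EM25, HM26, LV26, GMO+26]. To our knowledge, none improves the bounds for List Coloring.

Several of our ingredients come from earlier work.

- Grouping the variables of a bag, attaching paths with lists $\{a_i,a_{i+1}\}$ to a vertex, and the encoding in Lemma 8 are from [Lam25].
- Passing information by implications and detecting changes by counting is due to Iwata and Yoshida [IY15]. Balanced encodings also appear in [Lam25].
- The fact that two available colors are as good as many underlies list coloring of trees. It is a simple case of representative sets [Mon85].

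Recent preprints report a refutation of the ETH, and hence of the SETH for bounded clause size [Ope26, Cla26]. We do not use them. As noted in [GMO+26], they do not refute the CNF-SETH, which allows clauses of any size and implies both the pw-SETH and the form of the $k$-OVA used here.

### 1.5 Discussion and Directions for Further Work

We do not determine the exponent from the pw-SETH alone: it lies in $[p-2,p-1]$, and our matching bound uses the stronger $k$-OVA. For treewidth the remaining range is $[p,p+1]$, and for Precoloring Extension it has length $1/2$. The relation between the pw-SETH and its treewidth and parity versions remains open.

## 2 Preliminaries

We work on a word RAM and measure space in words. The width $p$ is a constant on which hidden constants may depend. An instance *of pathwidth $p$* comes with a decomposition of width at most $p$ with $O(n)$ bags, and likewise for treewidth. We write $X+v$ and $X-v$ for adding and removing one element.

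In $k$-Orthogonal Vectors we are given sets $A_1,\dots,A_k$ of $N$ vectors in $\{0,1\}^d$. We must choose one vector from each set so that in every coordinate some chosen vector is $0$. The $k$-OVA states that for no $k\ge2$ and $\varepsilon>0$ can this be done in time $N^{k-\varepsilon}d^{O(1)}$. It follows from the CNF-SETH [Wil05].

Throughout, $w$ is the largest bag size in the decomposition supplied with a formula $\phi$. We may assume that $w$ exceeds any given constant, since otherwise DP takes polynomial time.

**Fact 2** ([Lam25, Sections 2 and 3.1]).

1. Given $\phi$ and $k\le w$, one can compute in polynomial time a path decomposition $B_1,\dots,B_t$ with bags of size at most $w$, and a partition $V_1,\dots,V_k$ of the variables, such that $|V_i\cap B_j|\le\lceil w/k\rceil$ for all $i,j$.
2. If the pw-SETH is false, then for some $\delta>0$ and $c$, SAT with clauses of any size can be solved in time $O(2^{(1-\delta)\mathrm{pw}}|\phi|^c)$.

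**Lemma 3.** In a List Coloring instance of pathwidth $p$, we may assume that $1\le|L(v)|\le\deg(v)+1$ for all $v$. Consequently $\sum_v|L(v)|=O(n)$.

*Proof.* Reject if a list is empty. Read and keep only the first $\deg(v)+1$ colors of each longer list. Given a solution of the original instance, the affected vertices can be recolored one at a time from their shortened lists. The sum is $O(n)$ because the graph has at most $pn$ edges. ∎

We denote the maximum list size after this step by $\Lambda$, so $\Lambda\le n$. By sorting, we rename the colors to integers of magnitude $O(n)$.

A *box instance* consists of variables with nonempty finite domains and constraints $(x,A,y,B)$. Here $x\ne y$, and $A,B$ are nonempty subsets of their domains. The constraint is violated when $x\in A$ and $y\in B$. The primal graph joins variables that share a constraint.

**Lemma 4.** Given a 3-CNF formula $\phi$ and $2\le k\le w$, one can construct in time $2^{w/k}|\phi|^{O(1)}$ an equisatisfiable box instance of pathwidth $k$. It has $|\phi|^{O(1)}$ variables and constraints, and its domains have size at most $\max\{3,2^{\lceil w/k\rceil}\}$.

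*Proof.* Apply Fact 2. For $i\in[k]$ and $j\in[t]$, create a variable $x_{i,j}$ whose values are the truth assignments of $V_i\cap B_j$. For each clause $c$, choose a bag $B_{b(c)}$ containing its variables, and create a variable $y_c$ whose values are the literals of $c$. Add the following constraints.

1. (Consistency) For each $v\in V_i\cap B_j\cap B_{j+1}$ and $\beta\in\{0,1\}$, forbid that $x_{i,j}$ sets $v$ to $\beta$ while $x_{i,j+1}$ sets $v$ to $1-\beta$.
2. (Satisfaction) For each literal $\ell$ of $c$, with its variable in $V_i$, forbid that $y_c=\ell$ while $x_{i,b(c)}$ falsifies $\ell$.

The bags containing a Boolean variable form an interval. So the first constraints hold exactly when the $x_{i,j}$ are restrictions of one truth assignment. The second constraints can then be met exactly when this assignment satisfies $\phi$.

For the decomposition, take the following bags for $j=1,\dots,t$ in turn. First take $X_j=\{x_{1,j},\dots,x_{k,j}\}$. Then take $X_j+y_c$ for each $c$ with $b(c)=j$. Finally, if $j<t$, take $\{x_{1,j+1},\dots,x_{i,j+1},x_{i,j},\dots,x_{k,j}\}$ for $i=1,\dots,k$. Every bag has at most $k+1$ elements. ∎

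## 3 Robustness

The usual reduction to three occurrences replaces each variable by a cycle of implications, which can double the pathwidth. We use such cycles only inside gadgets of constant size.

**Theorem 5.** The pw-SETH is false if and only if, for some $\varepsilon>0$, formulas with at most three literals per clause and three occurrences per variable can be decided in time $(2-\varepsilon)^{\mathrm{pw}}|\phi|^{O(1)}$.

*Proof.* The forward direction is trivial. For the converse, let $s\ge2$ be a constant, and let $g$ be the least even integer with $\binom{g}{g/2}\ge2^s$. Since $g=s+O(\log s)$, we can choose $s$ with $(2-\varepsilon)^{g/s}<2$. It then suffices to transform any 3-CNF formula $\phi$, in polynomial time, into an equisatisfiable formula of the restricted kind with pathwidth $(g/s)w+O(1)$.

Apply Lemma 4 with $k=\lceil w/s\rceil$. Domains have size at most $2^s$, so their values can be encoded by $g$-bit strings with exactly $g/2$ ones. Assign each constraint to a bag containing its two variables, and order the constraints according to their bags.

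For a constraint $C$ on $x,y$, create two blocks $U_{C,x},U_{C,y}$ of $g$ Boolean variables. Let $\Gamma_C$ be a CNF formula stating that they encode values of $x,y$ that satisfy $C$. Whenever $C,C'$ are consecutive among the constraints involving $x$, create a *wire*, which is a block $Z$ of $g$ new variables. For each $i\in[g]$, add $U_{C,x}[i]\to Z[i]$ to $\Gamma_C$, and add $Z[i]\to U_{C',x}[i]$ to $\Gamma_{C'}$.

In a satisfying assignment, $U_{C,x}\le U_{C',x}$ holds coordinatewise. The two strings have equally many ones, so they are equal. Conversely, equal blocks extend to their wire. Hence $\bigwedge_C\Gamma_C$ is equisatisfiable with $\phi$.

Each wire variable occurs twice, and every other variable occurs in only one $\Gamma_C$. Split long clauses using new variables. Then replace each variable with more than three occurrences by one copy per occurrence, joining the copies in a cycle of implications. All variables now occur at most three times, and each $\Gamma_C$ still has size bounded by a function of $s$.

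Make one bag for each $C$. It holds the variables of $\Gamma_C$ and all wires from a constraint before $C$ to a constraint after $C$. If such a wire belongs to $x$, then $x$ lies in the bag assigned to $C$, and $x$ has only one such wire. The new bags thus have size at most $(k+1)g+O(1)=(g/s)w+O(1)$. ∎

## 4 Lower Bounds for List Coloring

### 4.1 Equivalence with the pw-SETH

**Theorem 6.** The following statements are equivalent.

1. The pw-SETH is false.
2. For some $p\ge4$ and $\varepsilon>0$, List Coloring on pathwidth $p$ can be solved in time $O(n^{p-2-\varepsilon})$.
3. For some $\varepsilon>0$ and all sufficiently large $p$, it can be solved in time $O(n^{(1-\varepsilon)p})$.

Moreover, if for some $p\ge2$ and $\varepsilon>0$ List Coloring on treewidth $p$ can be solved in time $O(n^{p-\varepsilon})$, then the pw-SETH is false.

We need one reduction in each direction.

**Lemma 7.** Fix $k\ge2$. Given a 3-CNF formula $\phi$, one can construct in time $2^{w/k}|\phi|^{O(1)}$ a List Coloring instance with the following properties.

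1. It is colorable if and only if $\phi$ is satisfiable.
2. It has at most $2^{w/k}|\phi|^{O(1)}$ vertices and colors.
3. It comes with a path decomposition of width at most $k+2$, in which every vertex belongs to some bag of size at most $k+2$.
4. It comes with a tree decomposition of width at most $k$.

*Proof.* Take the box instance of Lemma 4 and make its domains pairwise disjoint. Each variable becomes a vertex whose list is its domain. Let $*$ be a new color.

Consider a constraint $(x,A,y,B)$ with $A=\{a_1,\dots,a_r\}$ and $B=\{b_1,\dots,b_s\}$, and put $a_{r+1}=b_{s+1}=*$. Add a path of new vertices
$$u_1,\dots,u_r,v_s,\dots,v_1,\qquad L(u_i)=\{a_i,a_{i+1}\},\quad L(v_j)=\{b_j,b_{j+1}\}.$$
Join every $u_i$ to $x$ and every $v_j$ to $y$.

Suppose $x$ has color $a_i$. Then $u_i$ must take $a_{i+1}$, so $u_{i+1}$ must take $a_{i+2}$, and so on until $u_r$ takes $*$. Giving $a_j$ to $u_j$ for $j<i$ completes this half of the path. If the color of $x$ is outside $A$, we can give $a_j$ to every $u_j$. The other half is symmetric. Since $a_r\ne b_s$, the path is colorable exactly when the constraint is satisfied. This proves property 1. Each path has $O(2^{w/k})$ vertices, which gives property 2.

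Let $X$ be a bag of the box instance containing $x,y$, and write the path as $h_1,\dots,h_m$. After $X$, insert the bags
$$X+h_1,\quad X+h_1+h_2,\quad X+h_2,\quad\dots,\quad X+h_m.$$
As $|X|\le k+1$, doing this for every constraint gives property 3.

For property 4, instead attach the bag $\{x,y,v_s\}$ to $X$. From it, grow the two branches
$$\{x,v_s,u_r\},\{x,u_r,u_{r-1}\},\dots,\{x,u_2,u_1\}\quad\text{and}\quad\{y,v_s,v_{s-1}\},\dots,\{y,v_2,v_1\}.$$
These bags cover the gadget and have size $3\le k+1$. ∎

**Lemma 8.** If the pw-SETH is false, there are $\delta>0$ and $c'$, independent of $p$, such that List Coloring on pathwidth $p$ can be solved in time $O(\Lambda^{(1-\delta)(p+1)}n^{c'})$.

*Proof.* We may assume $\Lambda\ge2$. Encode the color of each vertex with $\lceil\log_2\Lambda\rceil$ bits. Add one clause for each unused code of a vertex. Add one clause for each edge and each color common to the lists of its endpoints. The formula has size $O(n^3)$ and pathwidth below $(p+1)\lceil\log_2\Lambda\rceil$. Apply Fact 2. ∎

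*Proof of Theorem 6.* Lemma 8 gives $1\Rightarrow3$, because $\Lambda\le n$. For $3\Rightarrow2$, take $p$ large. For $2\Rightarrow1$, use Lemma 7 with $k=p-2$. Building and solving the instance takes time
$$\bigl(2^{w/k}+2^{(1-\varepsilon/k)w}\bigr)|\phi|^{O(1)},$$
which refutes the pw-SETH since $k\ge2$. For treewidth, use $k=p$ and property 4. ∎

### 4.2 Orthogonal Vectors

**Theorem 9.** Let $p\ge3$ and $0<\varepsilon\le1$. If List Coloring on pathwidth $p$ can be solved in time $O(n^{p-1-\varepsilon})$, then $k$-Orthogonal Vectors for $k=p-1$ can be solved in time $O((Nd)^{k-\varepsilon})$.

*Proof.* For each $i\in[k]$, create a vertex $x_i$ with a private color for every vector of $A_i$. For each coordinate $j$, create a vertex $y_j$ with list $\{(j,1),\dots,(j,k)\}$. For each $a\in A_i$ with $a_j=1$, add a vertex $h$ adjacent to $x_i$ and $y_j$, with list $\{a,(j,i)\}$.

The vertex $y_j$ can take color $(j,i)$ exactly when the vector chosen by $x_i$ is $0$ in coordinate $j$. So the graph is colorable exactly when orthogonal vectors exist. It has $O(Nd)$ vertices. For each $j$ in turn, take the bag $\{x_1,\dots,x_k,y_j\}$, followed by one copy for each neighbor $h$ of $y_j$, with $h$ added. This is a path decomposition of width $k+1=p$. ∎

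## 5 A Faster Algorithm for List Coloring

**Theorem 10.** For every fixed $p\ge2$, List Coloring on pathwidth $p$ can be solved deterministically in time
$$O(n\Lambda^{p-2}\log n)\subseteq O(n^{p-1}\log n).$$
For $p\ge5$, this running time can be achieved in space $O(n\Lambda^{p-3})\subseteq O(n^{p-2})$.

For a vertex set $X$, let $\mathrm{Col}(X)=\prod_{v\in X}L(v)$. Its elements are called assignments and need not be proper colorings.

### 5.1 Stages and Tables

Add $2p$ isolated *dummy* vertices, each with a list of size one.

**Lemma 11.** In linear time one can find $p$-element sets $S_0,\dots,S_m$ and vertices $z_t,x_t$ for $t\in[m]$ such that:

1. $z_1,\dots,z_m$ lists each vertex outside $S_0$ once;
2. $x_t\in S_{t-1}+z_t$ and $S_t=S_{t-1}+z_t-x_t$;
3. $x_t$ has no neighbor among $z_{t+1},\dots,z_m$;
4. $S_0$ and $S_m$ are disjoint sets of dummies.

*Proof.* Put $p$ dummies in $S_0$. Let $z_1,\dots,z_n$ be the original vertices, ordered by their first bag, and let $z_{n+1},\dots,z_{n+p}$ be the other dummies.

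For $t<n$, any vertex among $z_1,\dots,z_t$ with a neighbor after $z_t$ lies in the first bag containing $z_{t+1}$. There are thus at most $p$ such vertices, and one of the $p+1$ vertices of $S_{t-1}+z_t$ can serve as $x_t$. For $t\ge n$, choose any vertex of $S_{t-1}+z_t$ other than the last $p$ dummies. ∎

Let $T_t$ be the set of assignments of $S_t$ that extend to $x_1,\dots,x_t$ with no monochromatic edge incident to $\{x_1,\dots,x_t\}$. The instance is colorable if and only if $T_m\ne\emptyset$.

If $x_t=z_t$, we call this vertex *transient*. Its neighbors all lie in $S_t$, so its list has at most $p+1$ colors. Any other step is an *exchange*. The last step is an exchange, so we can divide the steps into *stages*, each consisting of zero or more transient steps followed by one exchange.

For a stage we use the following notation.

- $S$ is the set $S_t$ at its start.
- $y\in S$ is the vertex that entered at the preceding exchange, and $O=S-y$. In the first stage, $y$ is any vertex of $S_0$.
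- Its exchange removes $x\in S$ and introduces $y'$. We put $O'=S-x$.
- Its *size* $\mu$ is $|L(x)|+|L(y)|$ plus the number of its transient vertices.

A vertex plays each of the roles $x$, $y$ and transient at most once. By Lemma 3, the sizes of all stages sum to $O(n)$.

A *table* is an array $f$ indexed by $\mathrm{Col}(O)$, whose entries are colors or one of two symbols $\bot,\top$. It *represents* the set
$$\{(o,c)\in\mathrm{Col}(O)\times L(y): f(o)\notin\{\bot,c\}\}.$$
The table with the single entry $\top$ represents $T_0$.

Call $\alpha\in\mathrm{Col}(S)$ *admissible* if it meets two conditions. Every transient vertex of the stage has a color in its list that $\alpha$ does not use on its neighbors. Also, $\alpha(x)\ne\alpha(v)$ for every neighbor $v\in S$ of $x$. For $o'\in\mathrm{Col}(O')$, define
$$\mathrm{Ext}(o')=\{a\in L(x):\ \alpha=(o',x\mapsto a)\text{ is admissible and } f(\alpha|_O)\notin\{\bot,\alpha(y)\}\}.$$
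For a set $X$ of colors, define
$$\langle X\rangle=\begin{cases}\bot&\text{if }X=\emptyset,\\ a&\text{if }X=\{a\}\text{ and }x\text{ is adjacent to }y',\\ \top&\text{otherwise.}\end{cases}$$
Note that $\langle X\rangle$ does not change if we delete elements of $X$ while keeping at least $\min\{2,|X|\}$ of them.

**Lemma 12.** If $f$ represents $T_t$ at the start of a stage, then $f'(o')=\langle\mathrm{Ext}(o')\rangle$ represents $T_{t'}$ at its end.

*Proof.* The transient vertices are pairwise nonadjacent and have all their neighbors in $S$. The only removed vertex that can be adjacent to $y'$ is $x$. Thus $(o',c)\in T_{t'}$ exactly when some $a\in\mathrm{Ext}(o')$ does not conflict with giving $c$ to $y'$. This is the condition $f'(o')\notin\{\bot,c\}$. ∎

We call $f$ the *input* and $f'$ the *output* of the stage. The last output has one entry, and the instance is colorable exactly when it is not $\bot$.

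Once $p-2$ colors are fixed, admissibility has a short description. A *nogood* is a partial assignment, possibly empty, that an assignment must not contain. We allow nogoods to mention colors outside the lists, in which case they have no effect.

**Lemma 13.** Let $u,v\in S$ be distinct with $x\in\{u,v\}$, and let $\rho\in\mathrm{Col}(S-u-v)$. In time $O(\mu)$ one can list $O(\mu)$ nogoods on $\{u,v\}$ such that an extension of $\rho$ is admissible exactly when it contains none of them.

The number of two-vertex nogoods containing $u\mapsto a$ is at most one plus the number of transient neighbors of $u$ with $a$ in their list. The same holds for $v$.

*Proof.* Each edge from $x$ to $S-u-v$ gives a one-vertex nogood. If $uv$ is an edge, it gives $(u\mapsto a,v\mapsto a)$ for each $a\in L(x)$.

For a transient vertex $h$, let $L'$ be its list without the colors that $\rho$ uses on its neighbors. Then $h$ has no free color exactly when its neighbors in $\{u,v\}$ use all of $L'$. This gives one nogood for each injection from $L'$ to those neighbors. There are at most two such injections. At most one of them contains $u\mapsto a$, and only if $a\in L(h)$ and $h$ is adjacent to $u$. ∎

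### 5.2 Running Time

A stage is a *pivot* if $x\ne y$ and a *relay* if $x=y$. We process both kinds by *rows*, where a row is the part of a table obtained by fixing $p-2$ coordinates. To mark or group colors, we use arrays indexed by color, allocated once and cleaned after each use.

In a pivot stage, let $R=S-x-y$. The input is indexed by $\mathrm{Col}(R+x)$ and the output by $\mathrm{Col}(R+y)$.

**Lemma 14.** In a pivot stage, for each $\rho\in\mathrm{Col}(R)$, the row $f'(\rho,\cdot)$ can be computed from $f(\rho,\cdot)$ in time $O(\mu)$.

*Proof.* List the nogoods on $\{x,y\}$. If the empty nogood occurs, the output row consists of $\bot$. Otherwise let $A_\rho$ be the set of $a\in L(x)$ for which $f(\rho,a)\ne\bot$ and $x\mapsto a$ is not a nogood, in list order.

Call $c\in L(y)$ *dead* if $y\mapsto c$ is a nogood. In that case $\mathrm{Ext}(\rho,c)=\emptyset$. Call $a\in A_\rho$ and $c$ *partners* if $f(\rho,a)=c$ or if $(x\mapsto a,y\mapsto c)$ is a nogood. If $c$ is not dead, $\mathrm{Ext}(\rho,c)$ is $A_\rho$ without the partners of $c$.

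There are $O(\mu)$ pairs of partners, and we group them by $c$. For each $c$ that is not dead, mark its partners and scan $A_\rho$ until two unmarked elements are found or the set is exhausted. This determines $f'(\rho,c)$ in time proportional to one plus the number of partners of $c$. ∎

Relay stages leave $O$ unchanged and transform each entry separately. There may be many of them, so we handle consecutive ones together.

**Lemma 15.** Consider consecutive relay stages of total size $M$, and fix any $u\in O$. For each $\rho\in\mathrm{Col}(O-u)$, the row $\rho$ of the last output can be computed from the row $\rho$ of the first input in time $O(|L(u)|+M\log n)$.

*Proof.* Let the stages remove $y_1,\dots,y_r$. For each $i$, list the nogoods of stage $i$ on $\{u,y_i\}$. If one of them is empty, the result consists of $\bot$. If $u\mapsto a$ is a nogood of some stage, the entry $(\rho,a)$ ends as $\bot$.

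For the other colors $a$, define
$$A_i=\{c\in L(y_i): y_i\mapsto c\text{ is not a nogood}\},$$
$$D_i(a)=\{c\in A_i:(u\mapsto a,y_i\mapsto c)\text{ is a nogood}\}.$$
Then $\sum_{i,a}|D_i(a)|=O(M)$. Stage $i$ transforms the entry $(\rho,a)$ by the map
$$g_{i,a}(\bot)=\bot,\qquad g_{i,a}(\xi)=\bigl\langle(A_i\setminus D_i(a))\setminus\{\xi\}\bigr\rangle\quad(\xi\ne\bot),$$
where the brackets are those of stage $i$.

Call a map *simple* if it fixes $\bot$ and is constant on all other arguments, apart from at most two exceptional colors. A simple map has a description of constant size. If $g$ and $g'$ are simple, then $g'\circ g$ is simple with the exceptional colors of $g$, and it can be computed in constant time.

Each $g_{i,a}$ is simple. If $A_i\setminus D_i(a)$ has at least three elements, it sends every argument other than $\bot$ to $\top$. Otherwise, the elements of this set are its exceptional colors. Scanning $A_i$ until three elements outside $D_i(a)$ are found, or $A_i$ is exhausted, gives its description in time $O(1+|D_i(a)|)$.

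Let $g_i$ be the map obtained with $\emptyset$ in place of $D_i(a)$. Store $g_1,\dots,g_r$ at the leaves of a balanced binary tree, and store at each inner node the composition of the maps below it.

For each $a$, replace $g_i$ by $g_{i,a}$ wherever $D_i(a)\ne\emptyset$, and update the ancestors. Apply the map at the root to the input entry, then undo the changes. There are $O(M)$ replacements in total, each requiring $O(\log n)$ compositions. ∎

*Proof of the time bound in Theorem 10.* A pivot stage costs $O(\Lambda^{p-2}\mu)$. A maximal sequence of relay stages costs $O(|\mathrm{Col}(O)|+\Lambda^{p-2}M\log n)$. The term $|\mathrm{Col}(O)|$ is the size of the output of the preceding pivot stage, which is already paid for, or it is $1$ if no pivot precedes. The stage sizes sum to $O(n)$, so the total is $O(n\Lambda^{p-2}\log n)$. ∎

### 5.3 Space

Now let $p\ge5$. For $c\in L(v)$, let $\mathrm{wt}(v,c)$ be two plus the number of transient neighbors of $v$, over all stages, with $c$ in their list. Transient vertices have bounded degrees and lists. So all weights can be computed in time $O(n\log n)$, and $\sum_{c\in L(v)}\mathrm{wt}(v,c)=O(n)$ for each $v$.

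For a pivot stage and $\rho\in\mathrm{Col}(R)$, put $W(\rho)=\max_{v\in R}\mathrm{wt}(v,\rho(v))$. Bounding the maximum by the sum gives
$$\sum_{\rho\in\mathrm{Col}(R)}W(\rho)=O(n\Lambda^{p-3}).\tag{1}$$

An input entry $(\rho,a)$ is *light* if $\mathrm{wt}(x,a)\le W(\rho)$. In that case we also call $a$ light for this row. An output entry $(\rho,c)$ is *light* if $\mathrm{wt}(y,c)\le W(\rho)$.

The *sketch* of the stage stores, for each $\rho$, the values $f(\rho,a)$ for the following colors $a$.

- (i) The first two elements of $\mathrm{Ext}(\rho,c)$, for each light output entry $(\rho,c)$.
- (ii) The first two light elements of $\mathrm{Ext}(\rho,c)$, for every $c$.

If fewer than two such elements exist, we take all of them.

**Lemma 16.** Row $\rho$ of the sketch has $O(W(\rho))$ entries and can be computed from $f(\rho,\cdot)$ in time $O(\mu)$. Moreover:

- (a) Replacing all input entries outside the sketch by $\bot$ changes no light output entry.
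- (b) Replacing all light input entries outside the sketch by $\bot$ changes no output entry.

*Proof.* Replacing $f(\rho,a)$ by $\bot$ just deletes $a$ from the sets $\mathrm{Ext}(\rho,c)$. In both (a) and (b), each relevant set keeps two elements, or all its elements if it has fewer. This proves both claims. The row is computed by running the scan of Lemma 14 twice, once on $A_\rho$ and once on its light elements.

It remains to bound the size. Write $W=W(\rho)$. We may assume that the empty nogood does not occur, and we may ignore dead colors.

For (ii), there is nothing to prove if $A_\rho$ has fewer than two light elements. Otherwise let $a_1,a_2$ be the first two. By Lemma 13, each has at most $W$ partners. A color $c$ that is a partner of neither contributes exactly $a_1,a_2$. Hence (ii) gives at most $4W+2$ elements.

For (i), let $(\rho,c)$ be light. By Lemma 13, $c$ occurs in at most $W-1$ two-vertex nogoods. So the elements it contributes lie among the first $W+1$ elements of
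$$P_c=\{a\in A_\rho:f(\rho,a)\ne c\}.$$
Let $P$ consist of the first $2W+2$ elements of $A_\rho$, or all of them if there are fewer. If at most $W+1$ elements $a\in P$ have $f(\rho,a)=c$, then the first $W+1$ elements of $P_c$ lie in $P$. At most one color $c$ fails this condition, and it contributes at most two elements. Hence (i) gives at most $2W+4$ elements. ∎

*Proof of the space bound in Theorem 10.* By (1), a sketch fits in $O(n\Lambda^{p-3})$ words, including a pointer to each row. We first show that two suitable sketches determine a whole table.

**Recovering a table.** Let $\tau^-$ and $\tau$ be consecutive pivot stages, possibly with relays between them, whose sets $R^-$ and $R$ differ. Let $y^-$ be the vertex $y$ of $\tau^-$, and let $x$ be the vertex removed by $\tau$. The output of $\tau^-$ and the input of $\tau$ are indexed by assignments of the same set $R^-+y^-=R+x$. Since $R^-\ne R$, we have $x\in R^-$ and $y^-\in R$.

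If an index $o$ is not light in the input of $\tau$, then
$$\mathrm{wt}(y^-,o(y^-))\le W(o|_R)<\mathrm{wt}(x,o(x))\le W(o|_{R^-}).$$
So $o$ is light in the output of $\tau^-$. We can therefore recover the output of $\tau$ as follows.

1. Run $\tau^-$ on its sketch, with $\bot$ in all other entries, and then run the intermediate relays. Relays act on each entry separately. By Lemma 16(a), the result is correct at every input entry of $\tau$ that is not light.
2. Keep those entries. Take each light entry from the sketch of $\tau$ if it is stored there, and set it to $\bot$ otherwise.
3. Run $\tau$. By Lemma 16(b), its output is correct.

**Rounds.** Divide the sequence of pivot stages into maximal *blocks* with the same set $R$. There is at least one block, since $S_0$ and $S_m$ are disjoint. Block $j$ has set $R_j$, first stage $\tau_j$ and last stage $\tau'_j$.

Round $j$ starts with the sketches of $\tau'_{j-1}$ and $\tau_j$. It recovers the output of $\tau_j$ and continues normally up to the input of $\tau_{j+1}$. On the way it computes the sketches of $\tau'_j$ and $\tau_{j+1}$, and it then discards the older ones. If $\tau'_j=\tau_j$, that sketch is simply retained.

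The first round needs no recovery. The input of $\tau_1$ is indexed by dummies, so it has one entry, which we compute directly along with its sketch. The last round continues to the final table.

**Slices.** Let $Q=R_{j-1}\cap R_j\cap R_{j+1}$, omitting sets that do not exist. Consecutive sets $R_j$ differ in one vertex, so $p-4\le|Q|\le p-2$. For relay sequences in the round, choose the vertex $u$ of Lemma 15 outside $Q$. Then every row operation of the round keeps the colors of $Q$ fixed.

We can thus carry out the round separately for each $\kappa\in\mathrm{Col}(Q)$, storing only table entries that extend $\kappa$. At most three coordinates are free, so each partial table has at most $\Lambda^3\le n\Lambda^{p-3}$ entries.

At any moment we hold at most four sketches, a constant number of partial tables, and $O(n)$ further words. Each stage takes part in at most three rounds, and in each of them every row is processed a constant number of times. The time bound is therefore unchanged. ∎

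### 5.4 Consequences of the Space Bound

Call a 3-SAT algorithm *space-saving* if it uses time $2^{O(\mathrm{pw})}|\phi|^{O(1)}$ and space $(2-\varepsilon)^{\mathrm{pw}}|\phi|^{O(1)}$ for some $\varepsilon>0$. The tradeoffs of Allender et al. [ACL+14] save exponential space at the price of a factor $\log|\phi|$ in the exponent of the running time; see also [PW18]. Assuming that no space-saving algorithm exists is at least as strong as assuming the pw-SETH.

**Corollary 17.** Each of the following would give a space-saving algorithm.

1. For some $p\ge4$ and $\varepsilon>0$, a polynomial-time algorithm for List Coloring on pathwidth $p$ that uses space $O(n^{p-2-\varepsilon})$.
2. For some $p\ge5$, real $k>p-2$ and $\delta>0$, a reduction running in time $(2-\delta)^w|\phi|^{O(1)}$ that maps a 3-CNF formula to an equivalent List Coloring instance of pathwidth $p$ with $2^{w/k}|\phi|^{O(1)}$ vertices.

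*Proof.* For item 1, apply Lemma 7 with $k=p-2$ and run the assumed algorithm. This takes time $2^{O(w)}|\phi|^{O(1)}$ and space $(2^{w/k}+2^{(1-\varepsilon/k)w})|\phi|^{O(1)}$.

For item 2, run the reduction and then the algorithm of Theorem 10. The latter takes time $2^{w(p-1)/k}|\phi|^{O(1)}$ and space $2^{w(p-2)/k}|\phi|^{O(1)}$, and $(p-2)/k<1$. ∎

## 6 Precoloring Extension

In Precoloring Extension we are given a graph, an integer $q$, and a coloring of some of the vertices with colors from $[q]$. We ask whether it extends to a proper $q$-coloring.

The last corollary of Section 7.1 in the arXiv version of [Lam25] asserts that time $O(n^{(1-\varepsilon)p})$ is attainable only if the pw-SETH is false. The next theorem attains this bound unconditionally and identifies the correct threshold.

**Theorem 18.** For every fixed $p\ge3$, Precoloring Extension on pathwidth $p$ can be solved in time $O(n^{(p-1)/2}\log n)$. Furthermore, the following statements are equivalent.

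1. The pw-SETH is false.
2. For some $p\ge5$ and $\varepsilon>0$, the problem can be solved in time $O(n^{(p-2)/2-\varepsilon})$.
3. For some $\varepsilon>0$ and all sufficiently large $p$, it can be solved in time $O(n^{(1-\varepsilon)p/2})$.

*Proof.* Reject if the precoloring is not proper. Delete all uncolored vertices of degree less than $q$, since they can be colored greedily at the end. If $r$ uncolored vertices remain, counting edges gives $rq\le2pn$. Give each of them the list of colors not used by its precolored neighbors. This takes $O(n)$ time and yields an equivalent List Coloring instance on $r$ vertices.

After Lemma 3 we have $\Lambda\le\min\{q,r\}\le\sqrt{2pn}$. Theorem 10 then gives running time
$$O(r\Lambda\cdot\Lambda^{p-3}\log n)=O(n^{(p-1)/2}\log n).$$

If the pw-SETH is false, Lemma 8 solves the same instance in time $O(n^{(1-\delta)(p+1)/2+c'})$. This proves $1\Rightarrow3$, and $3\Rightarrow2$ follows by taking $p$ large.

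For $2\Rightarrow1$, apply Lemma 7 with $k=p-2\ge3$, and let $q$ be the number of colors. For every vertex $v$ and every color $c\notin L(v)$, attach to $v$ a leaf precolored $c$. The resulting instance is equivalent and has $2^{2w/k}|\phi|^{O(1)}$ vertices.

Each vertex $v$ lies in a bag $X$ of size at most $k+2$. After $X$, insert one bag $X+\ell$ for each new leaf $\ell$ of $v$. The width remains at most $k+2=p$. The assumed algorithm now decides $\phi$ in total time
$$\bigl(2^{2w/k}+2^{(1-2\varepsilon/k)w}\bigr)|\phi|^{O(1)},$$
which refutes the pw-SETH. ∎
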